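\documentclass[aps,pra,onecolumn,11pt,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\DN}{\mu_{\diamond}}
\newcommand{\IF}{\mu_{\mathrm{IF}}}
\newcommand{\LK}{\mu_{\mathrm{Leak}}}

\begin{document}

\title{On the predictability of gate errors in models of transmon quantum computers with coherent leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of transmon quantum computers indicate that the error metrics of one gate say little about the errors of a gate sequence. It has remained unclear how much of this failure can be cured by more complete data or by a better prediction rule. We answer this question for unitary models in which every gate leaks with probability at most $\sin^2\theta$. The projected propagators of all blocks of up to $k$ consecutive gates are given, and the one of $n$ gates is to be predicted. We prove that (1) the smallest possible worst-case error in operator norm is exactly $-\cos\min\{\pi,\,m\arccos[\cos\theta\cos(\pi/2m)]\}$, where $m=n-k+1$, (2) an explicit predictor attains this error, whereas truncated transfer tensors do not, and (3) the same function governs, within a factor of $2\pi$, the prediction of the diamond distance for repetitions of any target gate. For weak leakage, the worst-case prediction horizon is about $k+2.72/\theta$ gates.
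\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum processor is calibrated on short gate sequences and then used to run long ones. In the ideal circuit model this step is harmless, because the matrix of a sequence is the product of the matrices of its gates. A transmon device, however, has states outside the computational space. Amplitude which leaks to these states during one pulse can return coherently during a later one, see Refs.~\cite{Wood,Rol}. The computational part of the propagator of a sequence is then no longer the product of the computational parts for the individual gates.

Lagemann \emph{et al.}~\cite{Lagemann} solved the time-dependent Schr\"odinger equation for models of two, three and four flux-tunable transmons. They recorded the diamond distance and the average infidelity as functions of the number of gates, and called these functions gate-error trajectories. In line with Ref.~\cite{Willsch}, they found that the trajectories are non-linear and that almost equal single-gate metrics can lead to very different trajectories. They concluded that these metrics are poor predictors, and conjectured that the error of a sequence is not the sum of the errors of its gates. This evidence is numerical, and it concerns a few scalar numbers for one gate. It leaves open what can be predicted from the full matrix of every gate, or from the full matrices of all blocks of $k$ gates.

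Several lines of work bear on this question. Bounds on the fidelity of composed channels are derived in Ref.~\cite{Carignan}, and Ref.~\cite{Kueng} relates the infidelity to the diamond distance for several error models. The composition bounds require that the sequence is the composition of its single-gate maps, which is the property that coherent leakage destroys. Ref.~\cite{Brenner} defines a subadditive gate error by omitting the final projection. This error sees the leaked amplitude, and is therefore of first order in the angle $\theta$. Longer blocks of data enter the transfer-tensor method, see Ref.~\cite{Cerrillo}, for which Ref.~\cite{Peng} recently proved guarantees that rest on a decaying memory. Refs.~\cite{Kemper,Gambetta} continue short-time correlation functions by means of positive definiteness, in the latter case by selecting the continuation of maximal entropy. Ref.~\cite{Manos} bounds the future of a given data set by hierarchies of semidefinite programs, for time-independent Hamiltonians with an energy constraint. To our knowledge, neither the optimal prediction error for a leaky gate sequence nor a predictor which attains it has been determined. In this work we obtain both in closed form.

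The paper is organised in the following way. Section~\ref{sec:models} defines the models and the prediction task, and Sec.~\ref{sec:metrics} collects the properties of the gate-error quantifiers that we need. Section~\ref{sec:results} contains the results and their proofs, which are entirely analytical. In Sec.~\ref{sec:summary} we discuss their scope. Two trigonometric calculations are deferred to the appendices.

For orientation, these are the main findings. Throughout, $m=n-k+1$.
\begin{enumerate}
\item We determine the optimal worst-case error $R_m(\theta)$ for predicting the projected propagator, for all $n>k\ge1$, all $\theta$ and any number of qubits. We give an optimal predictor and a pair of models which no predictor can treat better, see Secs.~\ref{sec:upper} and \ref{sec:lower}.
\item The optimal error depends on $n$ and $k$ only through $n-k$. It never exceeds $(m\theta)^2/\pi$, and it reaches the trivial value $1$ at $m=\sqrt3\pi/(2\theta)+O(1)$. For weak leakage and large $m$, truncated transfer tensors lose a factor of at least $\pi/2$ asymptotically, see Sec.~\ref{sec:horizon}.
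\item For repetitions of any target gate, the optimal error for predicting the diamond distance lies between $R_m/(2\pi)$ and $R_m$. For single-gate data and $n\theta\le\pi/2$ it lies between $R_n\cos n\theta$ and $R_n$. Once $m\theta\ge\pi$, two devices can agree exactly for $k$ repetitions and have diamond distances $0$ and $1$ after $n$ repetitions, see Sec.~\ref{sec:repeat}.
\item The exact result extends to leakage bounds for blocks of gates, and the predictor has an explicit guarantee for inexact data, see Sec.~\ref{sec:noise}.
\end{enumerate}

\section{Models and prediction task}\label{sec:models}

We first specify the class of models and then the information which a predictor may use.

\subsection{The gate model}

Let $D\ge2$ be the dimension of the computational space. A \emph{model} consists of a Hilbert space $\mathcal H$ of any dimension, an isometry $J:\mathbb C^D\to\mathcal H$ onto the computational space, and unitary operators $W_1,\dots,W_n$ on $\mathcal H$. Here $W_t$ is the time-evolution operator for the $t$th gate, including any virtual $Z$ rotations. The circuit Hamiltonian and the effective Hamiltonian of Ref.~\cite{Lagemann} define such models, for any number of basis states and with or without the adiabatic approximation. A \emph{repetition program} is a model with $W_1=\dots=W_n$.

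For $0\le i<j\le n$ we define the projected propagators
\begin{equation}
M_{j,i}=J^\dagger W_j\cdots W_{i+1}J,\qquad M_{i,j}=M_{j,i}^\dagger,\qquad M_{i,i}=I .
\end{equation}
We call $M_{j,i}$ a \emph{window} of length $|j-i|$. The model has \emph{leakage angle} at most $\theta\in[0,\pi/2]$ if
\begin{equation}\label{eq:promise}
M_{t,t-1}^\dagger M_{t,t-1}\ge \cos^2\!\theta\; I,\qquad t=1,\dots,n.
\end{equation}
This means that one gate takes a computational state out of the computational space with probability at most $\sin^2\theta$. The condition can be checked on the single-gate matrices. Nothing is assumed about the dynamics of the non-computational states.

\subsection{The prediction task}

Fix $1\le k<n$. The \emph{data} of a model are all its windows of length at most $k$. A \emph{predictor} is an arbitrary function which assigns a $D\times D$ matrix $\widetilde M$ to the data. The optimal worst-case error is
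\begin{equation}\label{eq:minimax}
\Delta(n,k,\theta)=\inf_{\text{predictors}}\ \sup_{\text{models}}\ \norm{M_{n,0}-\widetilde M},
\end{equation}
where $\norm{\cdot}$ is the operator norm and the supremum runs over the models which satisfy Eq.~\eqref{eq:promise}. This is a problem of optimal recovery, see Ref.~\cite{Micchelli}. Our lower bounds use the standard two-point argument of that theory: if two models have the same data, then every predictor errs on one of them by at least half their distance.

We use the abbreviations
\begin{equation}\label{eq:angles}
m=n-k+1\ge2,\qquad \alpha=\frac{\pi}{2m},\qquad \Omega=\arccos(\cos\theta\cos\alpha)\in[\alpha,\pi/2],
\end{equation}
and
\begin{equation}
c_j=\cos j\alpha,\qquad s_j=\sin j\alpha,\qquad S_j=\frac{\sin j\Omega}{\sin\Omega}.
\end{equation}
The central function of this work is
\begin{equation}\label{eq:R}
R_m(\theta)=-\cos\big(\min\{m\Omega,\pi\}\big).
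\end{equation}
It increases from $R_m(0)=0$ to $R_m(\theta_m^*)=1$, where $\cos\theta_m^*=\cos2\alpha/\cos\alpha$, and equals $1$ for larger $\theta$. In Appendix~\ref{app:bounds} we show that
\begin{equation}\label{eq:Rbounds}
R_m(\theta)\le\frac{(m\theta)^2}{\pi},\qquad R_m(\theta)\le\pi p,\qquad\text{where}\quad p=\min\Big\{1,\frac{\sin^2(\theta/2)}{\sin^2\alpha}\Big\}.
\end{equation}

\section{Gate-error quantifiers}\label{sec:metrics}

We adopt the quantifiers of Ref.~\cite{Lagemann}. Let $\mathcal E_M(\rho)=M\rho M^\dagger$, and let $U$ be the target unitary. The diamond distance, the average infidelity and the leakage measure are
\begin{align}
\DN(M)&=\tfrac12\norm{\mathcal E_M-\mathcal E_U}_\diamond,\\
\IF(M)&=1-\int|\bra\psi U^\dagger M\ket\psi|^2\,d\psi=1-\frac{|\Tr U^\dagger M|^2+\Tr M^\dagger M}{D(D+1)},\label{eq:IF}\\
\LK(M)&=1-\frac{\Tr M^\dagger M}{D}.
\end{align}
For one gate, the smallest angle allowed by Eq.~\eqref{eq:promise} satisfies $\LK\le\sin^2\theta\le D\LK$.

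The identity $A\rho A^\dagger-B\rho B^\dagger=(A-B)\rho A^\dagger+B\rho(A-B)^\dagger$, which also holds in the presence of an ancilla, gives
\begin{equation}\label{eq:lip}
\begin{split}
|\DN(A)-\DN(B)|&\le\tfrac12(\norm A+\norm B)\,\norm{A-B},\\
|\IF(A)-\IF(B)|&\le(\norm A+\norm B)\,\norm{A-B}.
\end{split}
\end{equation}
Note that every window has norm at most $1$.

The diamond norm of a Hermiticity-preserving map is attained on a pure state of system and ancilla, see Ref.~\cite{Watrous}. Moreover, for any two vectors the trace norm of $\ket u\!\bra u-\ket v\!\bra v$ is $[(\norm u^2+\norm v^2)^2-4|\braket{u|v}|^2]^{1/2}$. Therefore, if $U^\dagger M$ is diagonal in an orthonormal basis, with entries $\lambda_r$, then
\begin{equation}\label{eq:diag}
\DN(M)=\frac12\max_q\Big[\Big(1+\sum_r q_r|\lambda_r|^2\Big)^2-4\Big|\sum_r q_r\lambda_r\Big|^2\Big]^{1/2},
\end{equation}
where $q$ runs over all probability vectors.

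\section{Results}\label{sec:results}

The following theorem is the main result.

\begin{theorem}\label{thm:main}
For all $D\ge2$, $n>k\ge1$ and $\theta\in[0,\pi/2]$,
\begin{equation}
\Delta(n,k,\theta)=R_{n-k+1}(\theta).
\end{equation}
For $m\Omega<\pi$ the infimum is attained by the predictor in Eq.~\eqref{eq:predictor}. Otherwise it is attained by $\widetilde M=0$.
\end{theorem}

We prove the upper bound in Sec.~\ref{sec:upper} and the lower bound in Sec.~\ref{sec:lower}. In Sec.~\ref{sec:horizon} we derive the prediction horizon. Then, in Sec.~\ref{sec:repeat}, we turn to the gate-error metrics of repetition programs. Section~\ref{sec:noise} treats block leakage and inexact data.

\subsection{The optimal predictor}\label{sec:upper}

The guess $\widetilde M=0$ has error at most $1$, so we may assume $m\Omega<\pi$. Then $S_1,\dots,S_m>0$.

We first remove the unitary parts of the gates. Let $M_{t,t-1}=O_tC_t$ be a polar decomposition, so that $O_t$ is unitary and $C_t\ge\cos\theta\,I$. We set
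\begin{equation}
F_0=I,\qquad F_t=O_t\cdots O_1,\qquad K_{j,i}=F_j^\dagger M_{j,i}F_i .
\end{equation}
The predictor is $\widetilde M=F_n\widetilde K$, with
\begin{equation}\label{eq:predictor}
\widetilde K=S_m\sum_{j=0}^{m-1}\Big[c_js_{j+1}K_{k+j,\,j}-2\cos\Omega\;c_js_j\,K_{k+j-1,\,j}+c_{j+1}s_j\,K_{k+j-1,\,j+1}\Big].
\end{equation}
The windows in this sum have lengths $k$, $k-1$ and $|k-2|$, so they belong to the data for every $k\ge1$.

To bound the error, we write the windows as overlaps. The operators $V_t=W_1^\dagger\cdots W_t^\dagger JF_t$ are isometries, and $K_{j,i}=V_j^\dagger V_i$ for all $i$ and $j$. In particular,
\begin{equation}
V_t^\dagger V_{t-1}=F_{t-1}^\dagger C_tF_{t-1}\ge\cos\theta\,I .
\end{equation}
For unit vectors $\psi,\chi\in\mathbb C^D$ we consider the two chains of unit vectors
\begin{equation}\label{eq:chains}
x_j=V_j\psi,\qquad y_j=V_{k-1+j}\chi,\qquad j=0,\dots,m.
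\end{equation}
They satisfy
\begin{equation}\label{eq:steps}
\RE\braket{x_j|x_{j+1}}\ge\cos\theta,\qquad \RE\braket{y_j|y_{j+1}}\ge\cos\theta .
\end{equation}
We write $g_{i,j}=\RE\braket{y_j|x_i}=\RE\bra\chi K_{k-1+j,\,i}\ket\psi$. The quantity to be predicted is $g_{0,m}$.

Next we need an inequality for chains of vectors. It is of discrete Wirtinger type, cf.~Ref.~\cite{Fan}, and a related inequality underlies the Tsirelson bounds in Ref.~\cite{Wehner}. We prove the form that we use. For $1\le j\le m$ let
\begin{equation}
B_j(u,v)=\frac{(\norm u^2+\norm v^2)\cos j\Omega-2\RE\braket{u|v}}{S_j}.
\end{equation}
For $1\le j\le m-1$ and arbitrary vectors $u,v,w$ one has
\begin{equation}\label{eq:square}
B_j(u,v)+B_1(v,w)-B_{j+1}(u,w)=\frac{\norm{u-S_{j+1}v+S_jw}^2}{S_jS_{j+1}}\ge0 .
\end{equation}
Indeed, the three cross terms agree by inspection. The coefficients of $\norm u^2$, $\norm v^2$ and $\norm w^2$ agree because of the addition theorems
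\begin{equation}
\begin{gathered}
S_{j+1}\cos j\Omega-S_j\cos(j+1)\Omega=1,\qquad \cos j\Omega+S_j\cos\Omega=S_{j+1},\\
S_{j+1}\cos\Omega-\cos(j+1)\Omega=S_j .
\end{gathered}
\end{equation}
Summing Eq.~\eqref{eq:square} with $(u,v,w)=(v_0,v_j,v_{j+1})$ gives, for arbitrary vectors $v_0,\dots,v_m$,
\begin{equation}\label{eq:chain}
B_m(v_0,v_m)\le\sum_{j=0}^{m-1}B_1(v_j,v_{j+1}).
\end{equation}

The key step is to apply this inequality to a chain which turns gradually from the beginning of the program to its end,
\begin{equation}
v_j=c_jx_j-s_jy_j,\qquad v_0=x_0,\qquad v_m=-y_m .
\end{equation}
This chain has only $m$ links, however large $k$ is. We have $\norm{v_j}^2=1-2c_js_jg_{j,j}$. Since $c_j,s_j\ge0$ and $c_jc_{j+1}+s_js_{j+1}=\cos\alpha$, Eq.~\eqref{eq:steps} implies
\begin{equation}
\RE\braket{v_j|v_{j+1}}\ge\cos\Omega-c_js_{j+1}g_{j,j+1}-c_{j+1}s_jg_{j+1,j}.
\end{equation}
Consequently,
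\begin{equation}
\tfrac12B_1(v_j,v_{j+1})\le c_js_{j+1}g_{j,j+1}+c_{j+1}s_jg_{j+1,j}-\cos\Omega\,\big(c_js_jg_{j,j}+c_{j+1}s_{j+1}g_{j+1,j+1}\big).
\end{equation}
Because $c_0s_0=c_ms_m=0$, the right-hand sides add up to $\RE\bra\chi\widetilde K\ket\psi/S_m$. On the other hand, $\tfrac12B_m(v_0,v_m)=(\cos m\Omega+g_{0,m})/S_m$. Thus Eq.~\eqref{eq:chain} yields
\begin{equation}
\RE\bra\chi(K_{n,0}-\widetilde K)\ket\psi\le-\cos m\Omega .
\end{equation}
We take the supremum over $\psi$ and $\chi$ and use $M_{n,0}=F_nK_{n,0}$. This gives $\norm{M_{n,0}-\widetilde M}\le R_m(\theta)$, which is the upper bound of Theorem~\ref{thm:main}.

\subsection{Two models which attain the bound}\label{sec:lower}

The predictor ignores most of the data. We now show that nothing is lost in the worst case. It suffices to treat $\theta\le\theta_m^*$, since the models for $\theta_m^*$ are admissible for all larger angles.

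Let $e_0,\dots,e_m$ be an orthonormal basis of $\mathbb C^{m+1}$. We define non-negative numbers $\rho_l$ by $\rho_0=\rho_m=\sin\alpha$ and
\begin{equation}\label{eq:rho}
\rho_l^2=\sin^2\!\theta\,(s_{l+1}^2-s_{l-1}^2)=\sin^2\!\theta\,\sin2\alpha\,\sin2l\alpha,\qquad 1\le l\le m-1 .
\end{equation}
Note that $\rho_l=\rho_{m-l}$. For $1\le j\le m$ and $0\le i\le m-1$ we set
\begin{equation}\label{eq:extremal}
y_j=\frac1{s_j}\sum_{l=0}^{j-1}\rho_lS_{j-l}\,e_l,\qquad x_i=\frac1{c_i}\sum_{l=i+1}^{m}\rho_lS_{l-i}\,e_l .
\end{equation}

We claim that these are unit vectors and that neighbours in each chain have overlap $\cos\theta$. Put $Y_0=0$ and $Y_j=s_jy_j$. The recurrence $S_{j+1}=2\cos\Omega\,S_j-S_{j-1}$ gives
\begin{equation}
Y_{j+1}=2\cos\Omega\,Y_j-Y_{j-1}+\rho_je_j,\qquad 1\le j\le m-1,
\end{equation}
where $e_j$ is orthogonal to $Y_j$ and $Y_{j-1}$. Assume that $\norm{Y_{j-1}}=s_{j-1}$, $\norm{Y_j}=s_j$ and $\braket{Y_j|Y_{j-1}}=s_js_{j-1}\cos\theta$, which is true for $j=1$. With $2s_j\cos\alpha=s_{j+1}+s_{j-1}$ we obtain
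\begin{align}
\braket{Y_{j+1}|Y_j}&=s_j(2s_j\cos\alpha-s_{j-1})\cos\theta=s_{j+1}s_j\cos\theta,\\
\norm{Y_{j+1}}^2&=(s_{j+1}^2-s_{j-1}^2)\cos^2\theta+s_{j-1}^2+\rho_j^2=s_{j+1}^2 .
\end{align}
This proves the claim for the $y_j$ by induction. The reflection $e_l\mapsto e_{m-l}$ maps $y_{m-i}$ to $x_i$, so the claim also holds for the $x_i$. The overlap of the outer ends is evaluated in Appendix~\ref{app:sum}, with the result
\begin{equation}\label{eq:overlap}
\braket{y_m|x_0}=\sum_{l=1}^{m-1}\rho_l^2S_lS_{m-l}=-\cos m\Omega=R_m(\theta).
\end{equation}

We now turn the chains into gates. For $t=0,\dots,n$ let
\begin{equation}\label{eq:paths}
\xi_t=x_{\min\{t,\,m-1\}},\qquad \eta_t=y_{\max\{t-k+1,\,1\}} .
\end{equation}
The vector $\xi_t$ involves only the $e_l$ with $l\ge\min\{t+1,m\}$. The vector $\eta_{t'}$ involves only those with $l\le\max\{t'-k,0\}\le m-1$. Hence
\begin{equation}\label{eq:orth}
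\braket{\eta_{t'}|\xi_t}=0\qquad\text{whenever } t'-t\le k .
\end{equation}
Take $\mathcal H=\mathbb C^{m+1}\oplus\mathbb C^{D-2}$ and define isometries $V_t^\pm:\mathbb C^D\to\mathcal H$ by
\begin{equation}
V_t^\pm\ket0=\xi_t,\qquad V_t^\pm\ket1=\pm\eta_t .
\end{equation}
The remaining basis states are mapped to a fixed orthonormal basis of $\mathbb C^{D-2}$. Fix any isometry $J$, choose unitaries $T_t^\pm$ on $\mathcal H$ with $T_t^\pm J=V_t^\pm$, and put $W_t^\pm=(T_t^\pm)^\dagger T_{t-1}^\pm$. The windows of these two models are $M_{j,i}^\pm=(V_j^\pm)^\dagger V_i^\pm$.

By Eq.~\eqref{eq:orth}, every window of length at most $k$ is diagonal and independent of the sign. The diagonal entries of the single-gate windows are $\cos\theta$ or $1$, so Eq.~\eqref{eq:promise} holds. However, Eq.~\eqref{eq:overlap} gives
\begin{equation}
\bra1M_{n,0}^\pm\ket0=\pm R_m(\theta).
\end{equation}
Every predictor therefore errs by at least $R_m(\theta)$ on one of the models. This completes the proof of Theorem~\ref{thm:main}.\qed

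The construction can be adapted to any prescribed target gates $U_1,\dots,U_n$. Replacing $V_t^\pm$ by $V_t^\pm(U_t\cdots U_1)^\dagger$ makes $U_t$ the unitary part of the $t$th gate and leaves the argument unchanged.

These models have $m-1$ non-computational states, but one such state $\ket L$ already produces most of the effect. For even $m$, let each of the first $m/2$ gates rotate $\ket0$ towards $\ket L$ by $\theta$. Let each of the last $m/2$ gates rotate $\ket L$ towards $\ket1$ by $\pm\theta$, and let the other gates be idle. A window which meets both groups has length at least $k+1$, so the sign is absent from the data. Yet $\bra1M_{n,0}\ket0=\pm\sin^2(m\theta/2)$. As $m\theta\to0$, this amounts to at least a fraction $\pi/4$ of $R_m(\theta)$.

\subsection{Influence of the window length on the prediction horizon}\label{sec:horizon}

In the limit $m\to\infty$ with $\sigma=m\theta$ fixed, Eq.~\eqref{eq:angles} gives $(m\Omega)^2\to\sigma^2+\pi^2/4$. Thus
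\begin{equation}
R_m(\theta)\to-\cos\sqrt{\sigma^2+\pi^2/4}\qquad\text{for } 0\le\sigma\le\sqrt3\,\pi/2 .
\end{equation}
The limit equals $\sigma^2/\pi+O(\sigma^4)$, so the constant in the first bound of Eq.~\eqref{eq:Rbounds} is sharp. The angle $\theta_m^*$ decreases with $m$ and equals $\sqrt3\,\alpha+O(\alpha^3)$. Hence the first $n$ at which no predictor beats the guess $\widetilde M=0$ is
\begin{equation}\label{eq:horizon}
n^*=k+\frac{\sqrt3\,\pi}{2\theta}+O(1),
\end{equation}
where the last term is independent of $k$. In the worst case, one more gate in the data extends the horizon by exactly one gate.

The number $\sqrt3\,\pi/2$ is familiar from another problem. A closed curve of pure states with geometric phase $\gamma$ has length at least $\sqrt{\gamma(2\pi-\gamma)}$, see Refs.~\cite{Montgomery,Hornedal}. For $\gamma=\pi/2$ this is the length needed to produce the opposite amplitudes $\pm i$, which is the mechanism at $k=1$. Theorem~\ref{thm:main} shows that the same number persists for every window length.

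We next compare with the transfer-tensor recursion of Ref.~\cite{Cerrillo}, applied to the matrices $M$. Let every gate rotate one computational state by $\theta$ towards one non-computational state. The surviving amplitude is $a_j=\cos j\theta$. The transfer tensors $\tau_j$ are defined by $A(w)=\sum_ja_jw^j=(1-\sum_{j\ge1}\tau_jw^j)^{-1}$. This gives $\tau_1=\cos\theta$ and $\tau_j=-\sin^2\theta\cos^{j-2}\theta$ for $j\ge2$. Discarding the terms with $j>k$ yields a series $\widetilde A$ with $\widetilde A-A=-A\widetilde A\sum_{j>k}\tau_jw^j$. To order $\theta^2$ this difference is $\theta^2w^{k+1}/(1-w)^3$. For fixed $n$ and $k$, we therefore have
\begin{equation}
\tilde a_n-a_n=\tfrac12m(m-1)\,\theta^2+O(\theta^4),\qquad R_m(\theta)=\tfrac12m\cot\alpha\;\theta^2+O(\theta^4).
\end{equation}
The ratio of the leading terms is $(m-1)\tan\alpha$. It exceeds $1$ for all $m\ge3$ and tends to $\pi/2$. For $k=1$ the truncated recursion multiplies the single-gate matrices, and it coincides with the maximum-entropy extension of Ref.~\cite{Gambetta}. These rules are thus not optimal in the worst case. For a single step, $m=2$, we recover the value $R_2=\sin^2\theta$, which also follows from the classical theory of positive band extensions, see Ref.~\cite{Dym}.

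To set the scale, Ref.~\cite{Lagemann} reports $\LK=0.0005$ for the CZ gate in its effective two-qubit model. This corresponds to $0.0005\le\sin^2\theta\le0.002$. If every repetition has this leakage, Eq.~\eqref{eq:Rbounds} guarantees an error below $0.07$ for ten gates from single-gate data. The horizon in Eq.~\eqref{eq:horizon} lies between about $60$ and $120$ gates, which is comparable to the forty-gate programs studied there.

\subsection{Gate-error metrics of repetition programs}\label{sec:repeat}

A scalar metric of one repeated gate could be easier to predict than the matrix of a general program. We show that it is easier by at most a constant factor for fixed $D$. Fix a target gate $U$. Let $\Delta_\diamond$ and $\Delta_{\mathrm{IF}}$ be the optimal worst-case errors for predicting $\DN(M_{n,0})$ and $\IF(M_{n,0})$ with respect to $U^n$. They are defined as in Eq.~\eqref{eq:minimax}, with the supremum restricted to repetition programs.

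\begin{theorem}\label{thm:metrics}
Let $D\ge2$, $n>k\ge1$ and $\theta\in[0,\pi/2]$, let $U$ be any target gate, and let $p$ be given by Eq.~\eqref{eq:Rbounds}.
\begin{enumerate}
\item[(a)] There are two repetition programs with leakage angle at most $\theta$ and identical data such that $M_{n,0}=U^n$ in the first, while in the second
\begin{equation}\label{eq:bad}
\DN(M_{n,0})\ge p,\qquad \IF(M_{n,0})=\frac{4p(D+1-2p)}{D(D+1)} .
\end{equation}
\item[(b)] The optimal errors satisfy
\begin{equation}
\frac{R_m(\theta)}{2\pi}\le\Delta_\diamond\le R_m(\theta),\qquad \frac{2R_m(\theta)}{3\pi D}\le\Delta_{\mathrm{IF}}\le2R_m(\theta).
\end{equation}
\item[(c)] If $k=1$ and $n\theta\le\pi/2$, then $\Delta_\diamond\ge R_n(\theta)\cos n\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use a discrete form of the classical periodisation which produces different characteristic functions that agree on an interval, see Ref.~\cite{Feller}. On $\mathbb C^n$ let $Z_\pm\ket l=\ket{l+1}$ for $1\le l<n$ and $Z_\pm\ket n=\pm\ket1$, so that $Z_\pm^n=\pm I$. The unit vector
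\begin{equation}
\ket u=\sqrt{2/m}\,\sum_{l=1}^{m-1}\sin(2l\alpha)\ket l
\end{equation}
has $\bra uZ_\pm\ket u=\cos2\alpha$. Since $m-1+k=n$, the vector $Z_\pm^j\ket u$ does not depend on the sign for $j\le k$.

Let $\ket\phi$ be an eigenvector of $U$ with eigenvalue $e^{i\omega}$. We take $\mathcal H=\mathbb C\ket*\oplus\mathbb C^n\oplus\phi^\perp$ and $J\ket\phi=\sqrt{1-p}\ket*+\sqrt p\ket u$, and let $J$ be the identity on $\phi^\perp$. The gate is $W^\pm=e^{i\omega}\oplus e^{i\omega}Z_\pm\oplus U|_{\phi^\perp}$. Then
\begin{equation}
U^{-j}M^\pm_{j,0}=I-(1-a_j^\pm)\ket\phi\!\bra\phi,\qquad a_j^\pm=1-p+p\bra uZ_\pm^j\ket u .
\end{equation}
The data agree, and $a_1^\pm=1-2p\sin^2\alpha\ge\cos\theta$. After $n$ gates, $a_n^+=1$ and $a_n^-=1-2p=:a$. Equation~\eqref{eq:IF} gives the stated infidelity. In Eq.~\eqref{eq:diag} we put weight $1/2$ on each of the entries $a$ and $1$, and find
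\begin{equation}
\DN\ge\frac{1-a}{4}\sqrt{(1+a)^2+4}\ge p .
\end{equation}

(b) By Theorem~\ref{thm:main}, the matrices $M_{n,0}$ of two models with the same data differ by at most $2R_m$. By Eq.~\eqref{eq:lip}, the values of $\DN$ compatible with given data lie in an interval of length $2R_m$, and those of $\IF$ in an interval of length $4R_m$. Predicting the midpoints gives the upper bounds. Part (a) gives $\Delta_\diamond\ge p/2$ and $\Delta_{\mathrm{IF}}\ge2p(D-1)/[D(D+1)]\ge2p/(3D)$. The lower bounds follow from $p\ge R_m/\pi$.

(c) Here $m=n$. Since $\cos\Omega\ge\cos(\theta+\alpha)$, we have $n\Omega\le n(\theta+\alpha)\le\pi$. Consider the unitary matrix
\begin{equation}
G=\begin{pmatrix}1&0\\0&e^{-2i\alpha}\end{pmatrix}\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
\end{equation}
whose first basis state is computational. The matrix $e^{i\alpha}G$ has determinant $1$ and trace $2\cos\Omega$. The Cayley--Hamilton theorem gives $(e^{i\alpha}G)^n=S_ne^{i\alpha}G-S_{n-1}I$. Hence the computational entry of $G^n$ is
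\begin{equation}\label{eq:z}
z=X+iR_n(\theta),\qquad X=S_n\cos\theta\sin\alpha .
\end{equation}
Regarded as real vectors, $G^j\ket0$ and $G^{j+1}\ket0$ enclose the angle $\theta$. The triangle inequality for angles gives $X\ge\cos n\theta$.

We give every vector of an orthonormal eigenbasis of $U$ its own non-computational partner. On the first pair the gate acts as $e^{i\gamma/n}G$, and on all other pairs as the complex conjugate $e^{-i\gamma/n}\bar G$, in each case multiplied by the corresponding eigenvalue of $U$. The second model is obtained by exchanging $G$ and $\bar G$. Both models have the same single-gate matrix, whose singular values are $\cos\theta$.

After $n$ gates, $U^{-n}M_{n,0}=\mathrm{diag}(\zeta,\bar\zeta,\dots,\bar\zeta)$, with $\zeta=e^{i\gamma}z$ in the first model and $\zeta=e^{i\gamma}\bar z$ in the second. Equation~\eqref{eq:diag} gives
\begin{equation}
\DN=\tfrac12\sqrt{(1+|\zeta|^2)^2-4(\RE\zeta)^2}=\tfrac12|1-\zeta^2| .
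\end{equation}
The two values are half the distances from $e^{-2i\gamma}$ to $z^2$ and to $\bar z^2$. Choose $\gamma$ with $\cos2\gamma=\RE z^2$. Then $e^{-2i\gamma}$ is an end point of a chord of the unit circle which contains $z^2$ and $\bar z^2$. The two diamond distances therefore differ by $|z^2-\bar z^2|/2=2XR_n$, and $\Delta_\diamond\ge XR_n$.
\end{proof}

For $m\theta\ge\pi$ we have $p=1$. The first device in part (a) then executes the program perfectly and the second has diamond distance $1$, although their first $k$ repetitions are identical.

The same example confirms the non-additivity conjectured in Ref.~\cite{Lagemann} in a strong sense: the sum of the single-gate diamond distances is not even an upper bound. For $k=1$, Eq.~\eqref{eq:lip} gives $\DN(M_{1,0})\le2p\sin^2\alpha\le p\pi^2/(2n^2)$, and hence
\begin{equation}
\DN(M^-_{n,0})\ge\frac{2n^2}{\pi^2}\,\DN(M^-_{1,0}).
\end{equation}
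Such quadratic growth is impossible for compositions of channels.

Finally, we return to the prediction of the matrix itself. For repetition programs, part (a) gives an error of at least $p\ge R_m/\pi$. The exact value $R_m$ is attained in two cases. For $k=1$ this follows from the models in part (c), because Eq.~\eqref{eq:z} holds for all $\theta\le\theta_n^*$. For $D\ge2(n+k)$ it follows from a clock construction, cf.~Ref.~\cite{Feynman}. We append $k$ idle gates to the models of Sec.~\ref{sec:lower} with two computational states, and repeat the gate
\begin{equation}
\sum_{t=0}^{n+k-1}\ket{t+1\bmod(n+k)}\!\bra t\otimes W^\pm_{t+1}.
\end{equation}
The clock counts as part of the computational space, and any further computational states are idle. A window of length at most $k$ cannot bridge the $k$ idle gates, so the data still agree. The projected $n$th power contains $M^\pm_{n,0}$ as a block.

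\subsection{Influence of block leakage and inexact data}\label{sec:noise}

Longer windows are worth more if they show that the leakage does not build up. Let $1\le b\le k$, redefine $m\ge2$ by $n=k+(m-1)b$, and suppose that the bound in Eq.~\eqref{eq:promise} holds for every window of length at most $b$. Then the optimal error is again exactly $R_m(\theta)$.

For the upper bound, we place the $x$ chain in Eq.~\eqref{eq:chains} at the times $jb$ and the $y$ chain at the times $k+(j-1)b$. Each chain gets its own frame, formed from the unitary parts of its consecutive windows of length $b$. Then Eq.~\eqref{eq:steps} holds, and the overlaps $g_{j,j+1}$, $g_{j,j}$ and $g_{j+1,j}$ involve windows of lengths $k$, $k-b$ and $|k-2b|$. The rest of Sec.~\ref{sec:upper} is unchanged. For the lower bound, we replace Eq.~\eqref{eq:paths} by
\begin{equation}
\xi_t=x_{\min\{\lceil t/b\rceil,\,m-1\}},\qquad\eta_t=y_{\max\{\lfloor(t-k)/b\rfloor+1,\,1\}} .
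\end{equation}
Equation~\eqref{eq:orth} still holds, $\xi_0=x_0$ and $\eta_n=y_m$, and each chain advances by at most one step during $b$ gates. The argument of Sec.~\ref{sec:lower} therefore applies. The horizon becomes approximately $k+\sqrt3\,\pi b/(2\theta)$.

We now return to $b=1$ and suppose that each window is known only up to an error $\epsilon$ in operator norm. Let the singular values of the estimated single-gate matrices be at least $\cos\theta+\epsilon$, and build the frames $F_t$ from these estimates. The Hermitian part of the true $K_{t,t-1}$ is then at least $\cos\theta\,I$, which is all that Eq.~\eqref{eq:steps} requires. The absolute values of the coefficients in Eq.~\eqref{eq:predictor} add up to
\begin{equation}
S_m\Big(\frac1{\sin\alpha}+\cos\Omega\cot\alpha\Big)\le\frac{2}{\sin^2\alpha}\le2m^2 .
\end{equation}
The predictor evaluated on the estimates thus satisfies
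\begin{equation}
\norm{M_{n,0}-\widetilde M}\le R_m(\theta)+2m^2\epsilon .
\end{equation}
The estimates may also be the exact windows of a second simulation model, for instance one with fewer basis states. The two models then differ by at most $2R_m(\theta)+2m^2\epsilon$ after $n$ gates. By Eq.~\eqref{eq:lip}, the same bound holds for their diamond distances. This limits the sensitivity to model assumptions observed in Ref.~\cite{Lagemann}.

A simulation provides the matrices $M$, whereas process tomography provides only $M\otimes\bar M$. The latter are the windows of the model with gates $W_t\otimes\bar W_t$ and isometry $J\otimes\bar J$. Our upper bound therefore applies to these process matrices, in operator norm, with $\cos\theta$ replaced by $\cos^2\theta$. The lower bounds of Theorem~\ref{thm:metrics} remain valid, since the predictor then has less information.

\section{Summary, Discussion and Conclusion}\label{sec:summary}

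We have determined how well the action of $n$ gates on the computational space can be predicted from complete knowledge of all blocks of up to $k$ gates. In Secs.~\ref{sec:upper} and \ref{sec:lower} we showed that the optimal worst-case error is $R_{n-k+1}(\theta)$ and gave a predictor which attains it. In Sec.~\ref{sec:horizon} we obtained the resulting horizon of about $k+2.72/\theta$ gates. In Sec.~\ref{sec:repeat} we showed that the same scale governs the gate-error metrics of a repeated gate, and in Sec.~\ref{sec:noise} we treated block leakage and inexact data.

These results make the conclusion of Ref.~\cite{Lagemann} quantitative and separate two causes of poor prediction. The first is that a scalar metric discards the unitary part of the error. Keeping the full matrices removes this cause, and leaves an uncertainty of at most $(m\theta)^2/\pi$. The second is the memory of the non-computational states, which no processing of short-sequence data can remove in the worst case.

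Some limitations should be kept in mind. The upper bounds hold for every unitary model, including those of Ref.~\cite{Lagemann}. The lower bounds concern the whole class of such models. We have not shown that the extremal gates arise from a particular transmon Hamiltonian and pulse shape, and prior knowledge of the device or favourable data can allow better predictions. Relaxation is not included. For repetition programs with $k\ge2$ and $D<2(n+k)$, we have determined the optimal matrix error only within a factor of $\pi$. For the scalar metrics we know the sharp constant only in the case of Theorem~\ref{thm:metrics}(c), in the limit $n\theta\to0$. Finding the remaining constants, and including a finite lifetime of the non-computational states, are natural problems for future work.

\appendix

\section{Evaluation of the overlap}\label{app:sum}

In this appendix we prove Eq.~\eqref{eq:overlap}. Let $h_l=\sin2l\alpha$ and $f_l=\cos[(m-2l)\Omega]$. All sums run from $l=1$ to $m-1$. From $2\sin l\Omega\,\sin(m-l)\Omega=f_l-\cos m\Omega$ and Eq.~\eqref{eq:rho} we get
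\begin{equation}\label{eq:A1}
\sum_l\rho_l^2S_lS_{m-l}=\frac{\sin^2\theta\,\sin2\alpha}{2\sin^2\Omega}\Big(\sum_lh_lf_l-\cos m\Omega\sum_lh_l\Big).
\end{equation}
The last sum equals $\cot\alpha$. For the other one we use $h_0=h_m=0$ and the telescoping identity
\begin{equation}
\sum_l\big[h_l(f_{l+1}+f_{l-1})-f_l(h_{l+1}+h_{l-1})\big]=h_{m-1}f_m+h_1f_0=2\sin2\alpha\cos m\Omega .
\end{equation}
Its left-hand side is
\begin{equation}
2(\cos2\Omega-\cos2\alpha)\sum_lh_lf_l=-4\sin^2\theta\cos^2\alpha\sum_lh_lf_l .
\end{equation}
Thus $\sin^2\theta\sum_lh_lf_l=-\tan\alpha\cos m\Omega$, and Eq.~\eqref{eq:A1} becomes
\begin{equation}
-\frac{\sin2\alpha\,(\tan\alpha+\sin^2\theta\cot\alpha)}{2\sin^2\Omega}\cos m\Omega=-\frac{\sin^2\alpha+\sin^2\theta\cos^2\alpha}{1-\cos^2\theta\cos^2\alpha}\cos m\Omega=-\cos m\Omega .
\end{equation}

\section{Elementary bounds on the optimal error}\label{app:bounds}

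In this appendix we prove Eq.~\eqref{eq:Rbounds}. For $\theta\le\theta_m^*$ we regard $R_m$ as a function of $\cos\theta$. Since $\alpha\le\Omega\le\pi/2$,
\begin{equation}
-\frac{dR_m}{d\cos\theta}=m\cos\alpha\,\frac{\sin m\Omega}{\sin\Omega}\le m\cot\alpha ,
\end{equation}
with equality at $\theta=0$. Integration gives
\begin{equation}\label{eq:B2}
R_m(\theta)\le m\cot\alpha\,(1-\cos\theta).
\end{equation}
This remains true for $\theta>\theta_m^*$, where $R_m$ is constant. With $\cot\alpha\le2m/\pi$ and $1-\cos\theta\le\theta^2/2$ we obtain the first bound in Eq.~\eqref{eq:Rbounds}. The right-hand side of Eq.~\eqref{eq:B2} also equals $m\sin2\alpha\,\sin^2(\theta/2)/\sin^2\alpha$. Together with $m\sin2\alpha\le\pi$ and $R_m\le1$, this gives the second bound.

\end{document}
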